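\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ca}{\mathcal A}
\newcommand{\ce}{\mathcal E}
\newcommand{\co}{\mathcal O}
\newcommand{\cs}{\mathcal S}
\newcommand{\disc}{\mathbf B_{\mathbf 1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\phi}{\varphi}
\begin{document}
\title[Orbifolds uniformized by domains of higher rank]
{Orbifolds on Projective Spaces Uniformized by Symmetric Domains of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the orbifolds on $\PP^n$ uniformized by a bounded symmetric domain other than the ball, up to finitely many exceptional lattices and, for $n=2$, finitely many exceptional covering maps. For $n\geq3$ the only infinite series are those of Uluda\u g. For $n=2$ there are further series, related to Chebyshev polynomials and to elliptic curves with complex multiplication. We also show that no irreducible plane curve of degree $\geq 7$ with only nodes and cusps is the locus of a ball-quotient orbifold.
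\end{abstract}
\maketitle

\section{Introduction}
A lattice acting on a bounded symmetric domain $D$ makes the compactified quotient an orbifold. When the quotient is $\PP^n$, the lattice is encoded by a hypersurface with a weight on each component, and one would like to know which weighted hypersurfaces occur.

The corresponding question for $\C^2$ was settled by Kaneko, Tokunaga and Yoshida~\cite{KTY}. For the bidisc $\disc\times\disc$ an example comes from Hirzebruch's work on Hilbert modular surfaces~\cite{Hir}. Uluda\u g~\cite{U1} found infinite series on $\PP^2$ both for the ball and for the bidisc, and extended the second construction to the polydisc $\disc^n$ in~\cite{U2}. The purpose of this article is to find all infinite series, for every domain except the ball.

Let $\cs=(\PP^1,b_1p_1+\dots+b_rp_r)$ be a hyperbolic orbifold, where $2\leq b_i\leq\infty$. Its symmetric power is an orbifold $\ca_n(\cs)$ on $\Sym^n\PP^1=\PP^n$, which we call an \emph{Apollonius orbifold}. It can be lifted along any finite map $\PP^n\to\PP^n$ whose ramification indices divide its weights. Such a map is called \emph{admissible}.

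\begin{theorem}\label{red}
There is a finite set $\ce$ of maps $\PP^2\to\PP^2$ with the following property. An orbifold on $\PP^n$, $n\geq2$, is uniformized by a bounded symmetric domain with a reducible lattice if and only if it is the lifting of an Apollonius orbifold along an admissible map of one of these types:

\noindent (i) a power map $\phi_m$;

\noindent (ii) for $n=2$, a map $\psi_m$ of Chebyshev type;

\noindent (iii) for $n=2$, a map $\lambda_E$, where $E$ is an elliptic curve with complex multiplication by an order in $\Q(\sqrt{-3})$ or $\Q(\sqrt{-1})$;

\noindent (iv) for $n=2$, a member of $\ce$.
\end{theorem}

The maps (i)--(iii) are written down in Section~\ref{apo}. Type (i) is the construction of~\cite{U1,U2}. Apart from their first members, the series (ii) and (iii) appear to be new.

\begin{theorem}\label{irr}
For each $n\geq2$, only finitely many orbifolds on $\PP^n$ are uniformized by a domain $D$ of rank $\geq2$ with an irreducible lattice. If such a $D$ is a product, then it is the bidisc. If moreover the lattice is not cocompact, then the locus of the orbifold has degree $8$, $10$ or $14$.
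\end{theorem}

No congruence condition is imposed on the lattices. Together, the two theorems give a converse to \cite[Theorem 2]{U1}.

\begin{corollary}\label{cor}
Up to projective equivalence and with finitely many exceptions, the irreducible curves along which $\PP^2$ is uniformized by the bidisc are the curves $Q_m:x^{m/2}+y^{m/2}+z^{m/2}=0$ with $m\geq5$ odd.
\end{corollary}

The main case is $n=2$. Two proportionality relations show that the lattice has torsion of order at least half the degree of a certain branch curve. For a cocompact irreducible lattice and large degree, this contradicts Borel's volume formula. A reducible lattice leads to a finite group in which a fixed proportion of the elements are involutions. Such a group has an abelian subgroup of bounded index, and the large torsion then forces the group to come from a Fermat curve.

Concerning the ball, \cite{U1} ends with a table of thirty numerical types of curves with nodes and cusps for which $c_1^2=3e$. The first is the nine-cuspidal sextic. The existence of the others, all of degree $\geq7$, is left open. They do not exist.

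\begin{theorem}\label{cusp}
Let $C\subset\PP^2$ be an irreducible curve of degree $\geq7$ with only nodes and ordinary cusps, and let $2\leq b\leq6$. Then $c_1^2(\PP^2,bC)<3e(\PP^2,bC)$.
\end{theorem}

We do not list the finitely many exceptions in Theorems~\ref{red} and~\ref{irr}, and we do not classify the orbifolds uniformized by the ball. For the latter problem on $\PP^2$, with smooth branch curves meeting pairwise transversally, see Tan~\cite{Tan}.

\section{Orbifolds}\label{orb}
Let $\Gamma\subset\Aut(D)$ be a lattice. There is a decomposition $D=D_1\times\dots\times D_l$, whose factors are permuted by $\Gamma$, such that each $N_i:=\Gamma\cap\Aut(D_i)$ is an irreducible lattice in $\Aut(D_i)$. The lattice $\Gamma$ is \emph{reducible} if $l\geq2$. Let $X_i$ be the minimal compactification of $D_i/N_i$. It is a normal projective variety, by Baily--Borel in the arithmetic case and by Siu--Yau and Mok otherwise. Put
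\begin{equation}\label{dec}
G:=\Gamma/(N_1\times\dots\times N_l),\qquad X_\Gamma:=(X_1\times\dots\times X_l)/G.
\end{equation}
The group $G$ is finite, and by construction \emph{no nontrivial element of $G$ acts on only one of the factors}.

The \emph{weight} of a prime divisor of $X_\Gamma$ is the ramification index of $D\to X_\Gamma$ over it, or $\infty$ if it lies in the boundary. The divisors of weight $>1$ form the \emph{locus}. We say that this orbifold is \emph{uniformized} by $D$. A finite map $f:\PP^n\to\PP^n=X_\Gamma$ is admissible if its ramification index along each prime divisor $Z$ divides the weight of $f(Z)$, where every integer divides $\infty$. In the \emph{lifting} along $f$, the weight of $Z$ is the quotient of these two numbers.

\begin{lemma}\label{lift}
A lifting of an orbifold uniformized by $D$ is uniformized by $D$, with a subgroup of finite index as its lattice.
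\end{lemma}
\begin{proof}
The group $\Gamma$ is the fundamental group of the complement of the locus, modulo the meridians raised to their finite weights. So the monodromy of $f$ factors through $\Gamma$ and defines a subgroup $\Gamma'$ of finite index. The source of $f$ and $X_{\Gamma'}$ are normal, finite over $X_\Gamma$, and isomorphic over a dense open set. Hence they are isomorphic.
\end{proof}

\noindent\textbf{Conventions.} A \emph{reflection} is a nontrivial automorphism fixing a divisor pointwise. An \emph{exchange} is an automorphism of a product which acts on two one-dimensional factors by $(x,y)\mapsto(\sigma^{-1}y,\sigma x)$, for an isomorphism $\sigma$, and trivially on the other factors. Its \emph{mirror} is its fixed divisor $y=\sigma x$.

\subsection{Two proportionality relations}
Suppose that a group acts properly discontinuously on a product of two Riemann surfaces, with smooth quotient, and that all its reflections are exchanges. By the Chevalley--Shephard--Todd theorem, stabilizers are generated by reflections. In suitable local coordinates these have the form $(s,t)\mapsto(\alpha t,\alpha^{-1}s)$. A nontrivial stabilizer is therefore dihedral of some order $2a$, with invariants $u=st$ and $v=s^a+t^a$, and the branch curve is $v^2=4u^a$. Stabilizers fix the symmetric product $ds\,dt$. So the line bundle $L\subset\Sym^2\Omega^1$ spanned by $ds\,dt$ descends to the quotient.

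\begin{lemma}\label{prop}
Let $\Gamma$ be a cocompact lattice on the bidisc, with quotient $\PP^2$, all of whose reflections are exchanges. Then the orbifold is $(\PP^2,2B)$, with $\deg B=2k$ and $k\geq4$. If $2a_p$ is the order of the stabilizer above $p\in\operatorname{sing}(B)$, then
\[
\sum_p(a_p-1)=3k(k-1),\qquad \sum_p(1-a_p^{-1})=3(k-1).
\]
In particular $a_p\geq k$ for some $p$.
\end{lemma}
\begin{proof}
The subgroup preserving the factors defines a double plane branched along $B$, so $\deg B$ is even. The orbifold canonical class is $\co(k-3)$, and it is ample.

The normalization $\widetilde B$ is a union of quotients of mirrors. As an orbifold it has two points of order $2$ above each $p$ with $a_p$ even, and no other cone points. Since $B$ has $\delta$-invariant $\lfloor a_p/2\rfloor$ at $p$, the genus formula gives
\[
e^{orb}(\widetilde B)=e(B)=-2k(2k-3)+\sum_p(a_p-1).
\]
On a mirror, the canonical class of the bidisc restricts to twice that of the mirror. Hence $2k(k-3)=-2e^{orb}(\widetilde B)$, which is the first relation. It follows that
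\[
2e(\PP^2,2B)=6-e(B)-\sum_p(1-a_p^{-1})=6+k(k-3)-\sum_p(1-a_p^{-1}).
\]
By Hirzebruch proportionality this equals $c_1^2=(k-3)^2$, which is the second relation. The two relations give $\sum_p(1-a_p^{-1})(a_p-k)=0$, and the last claim follows.
\end{proof}

\section{The Apollonius orbifolds and their coverings}\label{apo}
For $p\in\PP^1$, let $T_p\subset\Sym^n\PP^1$ be the hyperplane of divisors containing $p$. Any $n+1$ of these hyperplanes are in general position. If $\Delta$ is the discriminant hypersurface, then
\[
\ca_n(\cs)=(\PP^n,\,2\Delta+b_1T_{p_1}+\dots+b_rT_{p_r}).
\]
This orbifold is uniformized by $\disc^n$, with lattice $\pi_1^{orb}(\cs)^n\rtimes\Sigma_n$. Choose any $n+1$ of the hyperplanes $T_p$ as coordinate hyperplanes. For $n=2$, scale the coordinates so that $\Delta$ is the conic $Q_1$.

\medskip\noindent\textbf{The maps $\phi_m$.} Put $\phi_m[x_0:\dots:x_n]:=[x_0^m:\dots:x_n^m]$. This map is admissible if the weights of the coordinate hyperplanes are divisible by $m$. For $n=2$ one has $\phi_m^{-1}(\Delta)=Q_m$.

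\medskip\noindent\textbf{The maps $\psi_m$.} Let $P_m$ be the homogeneous Chebyshev polynomial, defined by $P_m(x^2+y^2,xy)=x^{2m}+y^{2m}$. Put
\[
\psi_m[u:v:z]:=\bigl[16v^{2m}:z^{2m}:(2P_m(u,v)-z^m)^2\bigr].
\]
To understand this map, use the coordinates $[a:b:c]=[t_1t_2:1:(t_1-1)(t_2-1)]$ on $\Sym^2\PP^1$. The symmetric square of $t\mapsto t+t^{-1}$, with the target coordinates attached to $\infty,2,-2$, is
\[
\theta[a:b:c]=\bigl[16ab:c^2:(2a+2b-c)^2\bigr].
\]
On the weighted plane $\PP(1,1,2)$ one therefore has
\begin{equation}\label{psi}
\psi_m[x^2+y^2:xy:z]=\theta[x^{2m}:y^{2m}:z^m].
\end{equation}
It follows that $\psi_m$ is branched over the coordinate lines with indices $2m,2m,2$, over $\Delta$ with indices at most $2$, and nowhere else. The part of $\psi_m^{-1}(\Delta)$ which keeps the weight $2$ is the curve of degree $2m+2$
\[
R_m:\quad (u^2-4v^2)\bigl((z^m-P_m(u,v))^2-4v^{2m}\bigr)=0.
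\]
By Lemma~\ref{lift}, the orbifold $(\PP^2,2R_m)$ is uniformized by the bidisc for $m\geq3$.

\medskip\noindent\textbf{The maps $\lambda_E$.} For an elliptic curve $E$, consider the pairs
\begin{equation}\label{pairs}
(A,W)=\bigl(\{x\in E^3:x_1+x_2+x_3=0\},\,\Sigma_3\bigr),\quad \bigl(E^2,\,\{\pm1\}^2\rtimes\Sigma_2\bigr).
\end{equation}
In both cases $A/W\simeq\PP^2$. The branch curve is a nine-cuspidal sextic in the first case, and a conic with four tangents in the second. The group $W$ is dihedral, with a rotation $\rho$ of order $3$ or $4$. Suppose that $\operatorname{End}(E)\otimes\Q$ is $\Q(\sqrt{-3})$ or $\Q(\sqrt{-1})$ respectively. Then the eigenlines of $\rho$ are tangent to elliptic curves $E_1,E_2\subset A$, which the reflections interchange. The isogeny $A\to A/E_2\times A/E_1$ induces
\[
\lambda_E:\PP^2=A/W\longrightarrow\Sym^2\bigl((A/E_2)/\langle\rho\rangle\bigr)=\PP^2.
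\]
This map is branched over three lines $T_p$ with indices $(3,3,3)$ or $(2,4,4)$, over $\Delta$ with indices at most $2$, and nowhere else.

\medskip
We shall recognize the first two series by means of the following lemma.

\begin{lemma}\label{ab}
Let $C\to\PP^1$ be a Galois covering with abelian group $P$, branched over $p_1,\dots,p_r$ with indices $c_1,\dots,c_r$. For $n\geq2$ put
\[
G_P:=\{(\sigma_i)\in P^n:\sigma_1\cdots\sigma_n=1\}\rtimes\Sigma_n.
\]
(i) The map $f:C^n/G_P\to\Sym^n\PP^1$ is Galois with group $P$. It is branched exactly over the $T_{p_i}$, with indices $c_i$.

\noindent (ii) If $C^n/G_P\simeq\PP^n$, then $f$ is a power map.
\end{lemma}
\begin{proof}
The group $G_P$ is normal in $P^n\rtimes\Sigma_n$, with quotient $P$. It contains all the exchanges and no nontrivial element acting on a single factor. This gives (i).

For (ii), write $f^*\co(1)=\co(m)$. As $P$ is abelian, the inertia group over $T_{p_i}$ fixes all of $f^{-1}(T_{p_i})$ pointwise. It consists of projective transformations, so this hypersurface is a single hyperplane and $c_i=m$. The ramification formula gives $r(m-1)=(n+1)(m-1)$. Thus $m=1$ or $r=n+1$, and in suitable coordinates $f=\phi_m$.
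\end{proof}

\section{Reducible lattices}\label{reduction}
Let $\Gamma$ be reducible with $X_\Gamma\simeq\PP^n$, and keep the notation~(\ref{dec}).

\begin{lemma}\label{curves}
The group $G$ is generated by exchanges, and $l=n$. The $X_i$ can be identified with one curve $C$ so that $G=G_0\rtimes\Sigma_n$ with $G_0\subset\Aut(C)^n$. Let $H$ be the projection of $G_0$ to any of the factors. Then $C/H\simeq\PP^1$, and the orbifold of $\Gamma$ is the lifting of an Apollonius orbifold along
\[
f:\PP^n=C^n/G\longrightarrow\Sym^n(C/H)=\PP^n.
\]
\end{lemma}
\begin{proof}
By purity of the branch locus and simple connectedness of $\PP^n$, the group $G$ is generated by reflections. The fixed set of an element of $G$ is a product over the cycles of its permutation. A cycle of length $j$ through $X_i$ contributes $(j-1)\dim X_i$ to the codimension, plus the codimension of the fixed set of its return map. So a reflection either acts on a single factor, which is excluded, or is an exchange.

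The group $G$ is transitive on the factors, because $\PP^n$ has no nonconstant morphism to a variety of smaller dimension. So all the $X_i$ are curves. Choose $n-1$ exchanges connecting them, and use these to identify them. Then $\Sigma_n\subset G$.

Since $\PP^n$ maps onto $\Sym^n(C/H)$, the Jacobian of $C/H$ is trivial. The identifications and the group $H$ are induced by elements of $\Gamma$, so they respect the orbifold structure of $C=X_1$. Let $\cs$ be the quotient of this orbifold by $H$. The orbifold of $\Gamma$ and $\ca_n(\cs)$ are the quotients of the orbifold $C^n$ by $G$ and by the larger group $H^n\rtimes\Sigma_n$, which proves the last claim.
\end{proof}

\begin{proposition}\label{high}
If $n\geq3$, then $f$ is a power map.
\end{proposition}
\begin{proof}
The group $G$ is generated by $\Sigma_n$ and by elements of the form $(\sigma,\sigma^{-1},1,\dots,1)$, and these $\sigma$ generate $H$. Let $\sigma$ and $\tau$ be two of them. The commutator of $(\sigma,\sigma^{-1},1,\dots)$ and $(\tau,1,\tau^{-1},1,\dots)$ acts on the first factor only, so it is trivial. Hence $H$ is abelian and $G=G_H$. Now apply Lemma~\ref{ab}.
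\end{proof}

\section{Coverings of the plane by a product of curves}
In this section $n=2$. The first projection $G_0\to H$ is now an isomorphism, and we regard $H$ as a subgroup of index $2$ in $G$. The exchanges in $G$ form the set $I$ of all involutions in $G\setminus H$. Let $g$ be the genus of $C$, let $B$ be the branch curve of $\pi:C\times C\to\PP^2$, and put
\[
\deg B=2k,\qquad f^*\co(1)=\co(m).
\]

\begin{lemma}\label{num}
(i) $|H|=m^2$, $|I|=km$ and $2g-2=m(k-3)$.

\noindent (ii) The ramification indices of $C\to C/H$ divide $m$.

\noindent (iii) If $k\geq4$, then $m\leq42(k-3)$, the map $C\to C/H$ has exactly three branch points, and one of its ramification indices is at least $k$.
\end{lemma}
\begin{proof}
The maps $\pi$ and $f\circ\pi$ have degrees $2|H|$ and $2|H|^2$, so $|H|=\deg f=m^2$. On a fibre $F=\{x\}\times C$, the bundle $(f\circ\pi)^*\co(1)$ has degree $|H|$. So $\pi^*\co(1)$ has degree $m$ on $F$. Let $M$ be the sum of the mirrors. Then $M\cdot F=|I|$, $\pi^*B=2M$ and $K_{C\times C}=\pi^*K_{\PP^2}+M$. Intersecting with $F$ proves (i).

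The map $\pi$ is unramified at the general point of each fibre. So if $C\to C/H$ has index $c$ over $p$, then the divisor $f^*T_p$ is divisible by $c$. This proves (ii).

Let $k\geq4$, so that $g\geq2$. The Hurwitz bound $|H|\leq42(2g-2)$ gives $m\leq42(k-3)$. The bundle $L$ of Section~\ref{orb} descends to $\co(k-3)$, as its degree on $F$ shows. There is a $G$-equivariant isomorphism $\Theta_{C\times C}\simeq\Omega^1_{C\times C}\otimes L^{-1}$, where $\Theta$ denotes the tangent sheaf. Since $(\pi_*\Omega^1_{C\times C})^G=\Omega^1_{\PP^2}$, we get
\[
H^1(C\times C,\Theta)^G\simeq H^1\bigl(\PP^2,\Omega^1(3-k)\bigr)=0.
\]
The left side contains the $H$-invariants of $H^1(C,\Theta_C)$. These have dimension $r-3$ if there are $r$ branch points, so $r=3$. For the last claim, apply Lemma~\ref{prop} to the group of all lifts of $G$ to the universal covering of $C\times C$.
\end{proof}

\begin{proposition}\label{low}
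If $k\leq3$, then $f$ is $\phi_1$, $\phi_2$ or one of the maps $\lambda_E$.
\end{proposition}
\begin{proof}
If $k\leq2$, then $g=0$ and $m(3-k)=2$, so $m=k$ and $I=G\setminus H$. Thus an exchange inverts every element of $H$. Hence $H$ is abelian, $G=G_H$, and Lemma~\ref{ab} applies.

If $k=3$, then $g=1$. Divide $C\times C$ and $G$ by the subgroup of translations in $G$. We get an abelian surface $A$ and a group $W$ with $A/W\simeq\PP^2$. The linear representation of $W$ is faithful and is generated by antidiagonal involutions, so $W$ is dihedral. It is not abelian, for otherwise the translates of a mirror would give a morphism from $A/W$ onto a curve. Each conjugacy class of reflections in the dihedral group $W$ contains the image of an exchange, since these images generate $W$. So $W$ is generated by two elements which fix curves of different directions. These curves meet, and we take a common point as the origin.

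By \cite{KTY} and \cite{ALQ}, an irreducible action on an abelian surface which fixes the origin and has smooth quotient is one of the following: the first pair in~(\ref{pairs}); the group $\mu_j^2\rtimes\Sigma_2$ on $E^2$, with $j\in\{2,3,4,6\}$; or an action of the reflection group $G(4,2,2)$. The dihedral cases are exactly the pairs~(\ref{pairs}). The images of the two factors of $C\times C$ are parallel to the eigenlines of $\rho$. They are isogenous to $E$ and have an automorphism of the order of $\rho$ with a fixed point. So $E$ has the required complex multiplication. Finally $C/H=(A/E_2)/\langle\rho\rangle$, and $f=\lambda_E$.
\end{proof}

\subsection{Groups with many involutions}
If $k\geq4$, then Lemma~\ref{num} shows that $H$ has two generators and that $|I|>|H|/42$. The next lemma uses only these two facts. It is a version of results of Neumann~\cite{Neu} and Mann~\cite{Mann}. ``Bounded'' will mean bounded by an absolute constant.

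\begin{lemma}\label{inv}
If $k\geq4$, then $H$ has an abelian subgroup $U$ of bounded index which is normal in $G$.
\end{lemma}
\begin{proof}
Put $\varepsilon=1/(2\cdot42^2)$ and write $Z_H$ for centralizers in $H$. Let $q\in H$. If $s$ and $sq$ both lie in $I$, then $s$ inverts $q$, so there are at most $|Z_H(q)|$ such elements $s$. Hence
\[
\sum_{q\in H}|Z_H(q)|\geq|I|^2\geq2\varepsilon|H|^2.
\]
So the set $R=\{q:|Z_H(q)|\geq\varepsilon|H|\}$ has at least $\varepsilon|H|$ elements. It is stable under inversion and under conjugation by $G$. The subgroup $N=\langle R\rangle$ has index at most $1/\varepsilon$, so by Schreier's lemma it has a bounded number of generators.

If $q_1\cdots q_j$ is a shortest word in $R$, then the sets $q_1\cdots q_{3i}R$ with $0\leq 3i\leq j$ are disjoint. Thus $j<3/\varepsilon$. It follows that $N$ is generated by a bounded number of elements of $R$, and so $Z_H(N)$ has bounded index. Take $U=N\cap Z_H(N)$.
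\end{proof}

\begin{proposition}\label{large}
There is $k_0$ such that for $k>k_0$ the map $f$ is a power map or a map of Chebyshev type.
\end{proposition}
\begin{proof}
Take any sequence of coverings with $k\to\infty$. It suffices to prove the claim for infinitely many of its members, so we pass to subsequences freely. Note that $m\geq k$, because $|I|\leq|H|$.

\smallskip\noindent\emph{Step 1: almost all exchanges lie in one coset of a centralizer.}
We may assume that the number of cosets of $U$ in $G\setminus H$ is constant. After numbering them, we may also assume that the proportion of involutions in each coset converges. Call a coset \emph{heavy} if the limit is positive. The other cosets contain $o(|H|)$ involutions in all, so a heavy coset exists.

For $s\in I$, the involutions in $sU$ form the set $sU_s$, where $U_s=\{q\in U:sqs=q^{-1}\}$ is a subgroup. If $sU$ is heavy, the index $[U:U_s]$ is eventually constant. Let $j$ be the product of these indices over the heavy cosets, and put
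\[
V:=\{q^j:q\in U\},\qquad P:=Z_H(V).
\]
Both groups are normal in $G$. Since $U$ has a bounded number of generators, $[H:V]$ is bounded along the sequence. We may assume that $h:=[H:P]$ is constant.

Every involution in a heavy coset inverts $V$, so all these involutions lie in a single coset $sP$, with $s\in I$. Since inversion commutes with every automorphism of $V$, the coset $sP$ is central in $G/P$. If $\ell$ is the proportion of involutions in $sP$, then $\ell\geq hk/m-o(1)$.

\smallskip\noindent\emph{Step 2: $P$ is abelian and $C/P$ is a triangle orbifold.}
Let $C/P$ have genus $\gamma$, and let $c_1\geq\dots\geq c_t$ be the indices of $C\to C/P$ over its branch points. By Lemma~\ref{num} we have $t\leq3h$, $c_i\leq m$ and $c_1\geq k/h\to\infty$. The Riemann--Hurwitz formula gives
\begin{equation}\label{key}
2\gamma-2+\sum_{i=1}^t(1-c_i^{-1})=\frac{h(k-3)}{m}\leq\ell+o(1)\leq1+o(1).
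\end{equation}
If $\gamma\geq1$, this forces $\gamma=t=1$ and $\ell\to1$.

Suppose that $\gamma=0$. The centre of $P$ contains $V$, so by Schur's theorem the order of $[P,P]$ is bounded along the sequence. Hence $|P/[P,P]|\geq\eta m^2$ for a fixed $\eta>0$. This abelian group is generated by the inertia groups other than the first, so $c_2\cdots c_t\geq\eta m^2$. As $c_2\leq m$, we get $t\geq3$ and $c_3\to\infty$. Now~(\ref{key}) forces $t=3$, and again $\ell\to1$.

So we may assume that $s$ inverts more than three quarters of $P$. Let $x$ be an inverted element. For more than half of the $y\in P$, both $y$ and $xy$ are inverted, and each such $y$ commutes with $x$. Thus $x$ is central. It follows that $P$ is abelian and that $s$ inverts all of $P$. An abelian covering cannot have exactly one branch point, so $\gamma=0$ and $t=3$. Identifying the two factors by means of $s$, we have $P\langle s\rangle=G_P$.

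\smallskip\noindent\emph{Step 3: $h\leq2$.}
The group $H/P$ acts faithfully on $C/P=\PP^1$ and permutes the three branch points, so it is a subgroup of $\Sigma_3$. The group $G/P\simeq H/P\times\Z/2$ is generated by involutions, so $h\neq3$. Suppose that $h=6$. Then $c_1=c_2=c_3=:c$, and $2c$ is a ramification index of $C\to C/H$. So $m=2cd$ for an integer $d$. Since $P$ is generated by two elements of order $c$, its order $m^2/6=2c^2d^2/3$ divides $c^2$. This is impossible.

If $h=1$, then $G=G_P$, and $f$ is a power map by Lemma~\ref{ab}.

\smallskip\noindent\emph{Step 4: the case $h=2$.}
Choose a coordinate on $C/P$ in which the branch points are $0,\infty,1$ and $H/P$ acts by inversion. Let the indices over these points be $c,c,c'$. Both $c$ and $2c'$ divide $m$, while $m^2/2=|P|\leq cc'$. Hence $m=2c'=c$.

By Lemma~\ref{ab}(i), the surface $Y:=(C\times C)/G_P$ is an abelian covering of $\PP^2$ of degree $cc'$, branched over the coordinate lines with indices $c,c,c'$. This is the degree of the maximal such covering. Therefore $Y=\PP(1,1,2)$, and the covering is $[x:y:z]\mapsto[x^c:y^c:z^{c'}]$.

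The group $G/G_P$ is generated by an involution $\iota$ of $Y$ which covers the interchange of the first two coordinates of $\PP^2$. So
\[
\iota[x:y:z]=[\alpha y:\beta x:z],\qquad \alpha^c=\beta^c=1,\quad\alpha\beta=\pm1.
\]
If $\alpha\beta=-1$, then near $[0:0:1]$ the surface $Y/\iota$ is the quotient of $\C^2$ by a subgroup of order $4$ of ${\rm SL}_2(\C)$. This contradicts $Y/\iota\simeq\PP^2$. So $\alpha\beta=1$, and after replacing $y$ by $\alpha y$ the involution interchanges $x$ and $y$. The quotient map $Y\to\PP^2$ is then $[x^2+y^2:xy:z]$, and~(\ref{psi}) shows that $f=\psi_{c'}$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{red}.}
For $4\leq k\leq k_0$, Lemma~\ref{num} shows that $C$ is a covering of $\PP^1$ of bounded degree with three branch points. So there are finitely many possibilities for $C$. As $\Aut(C\times C)$ is finite, there are also finitely many for $G$. Let $\ce$ consist of the resulting maps $f$ which are not of the types (i)--(iii). Necessity follows from Lemma~\ref{curves} and Propositions~\ref{high},~\ref{low} and~\ref{large}. Sufficiency follows from Lemma~\ref{lift}.\qed

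\section{Irreducible lattices}
\noindent\textbf{Proof of Theorem~\ref{irr}.}
Let $D$ have rank $\geq2$, and let $\Gamma$ be irreducible with $X_\Gamma\simeq\PP^n$. By Margulis' theorem $\Gamma$ is arithmetic, and the boundary of $X_\Gamma$ has codimension $\geq2$. Let $\delta>0$ be the degree of the orbifold canonical class, and let $\omega$ be the invariant K\"ahler form representing it. By Mumford~\cite{Mum}, for every $j$-dimensional subvariety $Z$ not contained in the boundary,
\begin{equation}\label{vol}
\int_Z\omega^j=\delta^j\deg Z.
\end{equation}
In particular the covolume is $\delta^n$.

There are finitely many domains of dimension $n$. For each of rank $\geq2$ occurring below, there are finitely many conjugacy classes of irreducible lattices of bounded covolume. This is due to Wang~\cite{Wang} for irreducible $D$ and to Borel~\cite{Bor} for the bidisc. The passage from $\Aut(D)^\circ$ to $\Aut(D)$ is harmless, since a lattice has finite index in its normalizer. So it suffices to bound $\delta$.

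\medskip\noindent\textbf{Irreducible domains.}
Here we use the standard eigenvalue argument of Hersch and Li--Yau~\cite{LY}. The group $\Aut(D)^\circ$ has Kazhdan's property (T). So there is $\lambda>0$, depending only on $D$, such that $\int|\nabla u|^2\omega^n\geq\lambda\int|u|^2\omega^n$ for all $u\in W^{1,2}(D/\Gamma)$ of mean zero.

Let $u:\PP^n\dashrightarrow\PP^1=S^2\subset\R^3$ be a linear projection. By Hersch's lemma, we may compose it with a M\"obius transformation so that its mean is zero. Since $u$ is holomorphic, its energy is a constant multiple of $\int u^*(\mathrm{area})\wedge\omega^{n-1}$. Its fibres are hyperplanes, so by Fubini's theorem and~(\ref{vol}) the energy is $c\,\delta^{n-1}$, where $c$ depends only on $n$. The function $u$ is bounded and is smooth outside a set of real codimension $4$, so it lies in $W^{1,2}$. Hence $\lambda\delta^n\leq c\,\delta^{n-1}$, and $\delta$ is bounded.

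\medskip\noindent\textbf{Products.}
Let $D=D'\times D''$. The elements of $\Gamma$ which act only on $D'$ form a discrete group normalized by a dense subgroup of $\Aut(D')^\circ$, so this group is trivial. Hence $\Gamma$ can contain a reflection only if $D$ is the bidisc and the reflection is an exchange. But $\Gamma$ does contain a reflection, since the canonical class of $\PP^n$ is negative. So $D$ is the bidisc, the orbifold is $(\PP^2,2B)$ with $\deg B=2k$, and $\delta=k-3$.

Suppose that $\Gamma$ is cocompact. Let $F$ be the totally real field over which its quaternion algebra is defined, with degree $d$, discriminant $d_F$ and class number $h_F$. Borel's formula for the minimal covolume in a commensurability class~\cite{Bor} bounds the covolume below by $c_0^d\,d_F^{3/2}/h_F$, with $c_0>0$ absolute. Also $h_F\leq100(\pi/12)^dd_F$ by \cite[proof of 6.1]{BP}. Thus, for an absolute $c_1>0$,
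\begin{equation}\label{borel}
(k-3)^2\geq\bigl(c_1\,d_F^{1/2d}\bigr)^d.
\end{equation}
By Lemma~\ref{prop}, some element of $\Gamma$ acts on the first disc as a rotation of order $a\geq k$. Its adjoint trace lies in $F$, so $F\supset F_0:=\Q(\cos(2\pi/a))$. The root discriminant of $\Q(\zeta_a)$ is
\[
a\prod_{p\mid a}p^{-1/(p-1)}\geq\tfrac12\sqrt a.
\]
The relative discriminant of $\Q(\zeta_a)/F_0$ divides $(\zeta_a-\zeta_a^{-1})^2$, so the root discriminant of $F_0$ is at least half as large. Hence $d_F^{1/d}\geq\sqrt k/4$. Moreover $d\geq[F_0:\Q]\geq\sqrt k/3$. For large $k$, inequality~(\ref{borel}) would give $(k-3)^2\geq2^{\sqrt k/3}$. So $k$ is bounded.

Suppose finally that $\Gamma$ is not cocompact. Then it is commensurable with a Hilbert modular group ${\rm SL}_2(\co_F)$, with $F$ real quadratic. Outside the cusps $L$ descends to $\co(k-3)$, since its square descends to $2K_{\PP^2}+B$. So the pull-back of $\co(1)$ is an equivariant $(k-3)$-th root of $L$. Trivialize it by a root of $ds\,dt$. This gives a multiplier system of parallel weight $w=2/(k-3)$, with values in roots of unity, on a subgroup of finite index in ${\rm SL}_2(\co_F)$.

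Such a system is a character of finite order of the preimage of that subgroup in the universal covering of ${\rm SL}_2(\R)^2$. It takes the value $e^{\pm2\pi iw}$ on a generator of the fundamental group of either factor. By Deligne's theorem~\cite{Del}, which applies thanks to the congruence subgroup property~\cite{Ser}, every subgroup of finite index in this preimage contains $2\pi_1({\rm SL}_2(\R)^2)$. Hence $2w\in\Z$. So $k-3$ divides $4$, and $\deg B\in\{8,10,14\}$.\qed

\medskip\noindent\textbf{Proof of Corollary~\ref{cor}.}
By Theorem~\ref{irr} we may assume that the lattice is reducible. The locus contains the branch curve $B$ of $C\times C\to\PP^2$, so it equals $B$, and $k\geq4$ by ampleness. Apart from the maps in $\ce$, the curve $B$ is some $Q_m$ or $R_m$. The curves $R_m$ are reducible, and $Q_m$ is irreducible exactly when $m$ is odd~\cite{U1}.\qed

\section{Final remarks}
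The idea behind Lemma~\ref{prop} is that a mirror imposes a relation beyond the one between the Chern numbers. This is Hirzebruch's relative proportionality~\cite{BHH}, and it also decides the question left open in~\cite{U1}. For related non-existence results with $b=2$, see~\cite{DP}.

\medskip\noindent\textbf{Proof of Theorem~\ref{cusp}.}
Let $C$ have degree $d$, with $\nu$ nodes and $\kappa$ cusps, and put $t=1/b$. The orbifold canonical class has degree $d(1-t)-3>0$. By~\cite{KNS} one has $c_1^2\leq3e$, and equality implies that the orbifold is uniformized by the ball. For $b=6$, the cusps of $C$ are then the boundary points. Using
\[
e=3+(d^2-3d)(1-t)-\nu(1-t^2)-\kappa\bigl(2-t-\tfrac32(t-\tfrac16)^2\bigr),
\]
the equality reads
\begin{equation}\label{one}
3\nu(1-t^2)+3\kappa\bigl(2-t-\tfrac32(t-\tfrac16)^2\bigr)=d^2(1-t)(2+t)-3d(1-t).
\end{equation}

Suppose that it holds. Then the normalization $\widetilde C$ is a quotient of a totally geodesic disc. It has two cone points of order $b$ above each node. Above each cusp it has one point of order $1,2,4,10,\infty$, for $b=2,3,4,5,6$ respectively. Indeed, for $b\leq5$ the local groups have orders $6,24,96,600$ and act transitively on $3,4,6,12$ mirrors. In every case the reciprocal of the cone order is $3t-\frac12$. Hence
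\[
-e^{orb}(\widetilde C)=d^2-3d-2t\nu-(\tfrac12+3t)\kappa.
\]
The canonical class of the ball restricts to $\frac32$ times that of a geodesic disc. So this number equals $\frac23d\,(d(1-t)-3)$, that is,
\begin{equation}\label{two}
2t\nu+(\tfrac12+3t)\kappa=\tfrac13(1+2t)d^2-d.
\end{equation}
Eliminating $\kappa$ from~(\ref{one}) and~(\ref{two}) gives
\[
\begin{array}{c|ccccc}
b&2&3&4&5&6\\ \hline
\rule{0pt}{20pt}\dfrac{\nu}{d}&\dfrac{6-d}{3}&\dfrac{5-d}{2}&\dfrac{77-16d}{29}&\dfrac{1653-349d}{606}&\dfrac{108-23d}{39}
\end{array}
\]
For $d\geq7$ each of these values is negative, a contradiction.\qed

\medskip
We know of no map in $\ce$, and it may be empty. By Lemma~\ref{num}, a member of $\ce$ would come from a quotient of a triangle group of order $m^2$, with an automorphism inverting exactly $km$ of its elements, where $4\leq k<m\leq42(k-3)$.

\end{document}
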